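\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theoa}{Theorem A}
\newtheorem{pro}{Proposition}
\newtheorem{ques}{Question}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Non-hyperbolic homoclinic classes with domination\\ and without weak periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, on every closed manifold of dimension at least four, a $C^\infty$ diffeomorphism with a non-hyperbolic homoclinic class $H(p)$ that has a dominated splitting of the index of $p$, and in which all periodic orbits are homoclinically related to $p$ and uniformly hyperbolic at the period. This answers a question of X.~Wang and a problem of Sambarino. It shows that genericity cannot be removed from Wang's local version of the theorem of Aoki and Hayashi, even in the presence of domination. Moreover, the class is expansive, the Lyapunov exponents of all its ergodic measures are bounded away from $0$, and its periodic orbits grow at a rate strictly smaller than its entropy.
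\end{abstract}

\section{Introduction}

\subsection{Backgrounds and main results}

Can hyperbolicity be recognized from the periodic orbits? This question runs through the works of Liao and Ma\~n\'e on the stability conjecture \cite{M}. Aoki \cite{A} and Hayashi \cite{H} gave a global answer: a diffeomorphism whose periodic orbits are $C^1$-robustly hyperbolic is hyperbolic. Wang obtained an answer inside a single homoclinic class.

\begin{theo}[Wang \cite{W}]\label{wang}
Let $f$ be a $C^1$-generic diffeomorphism and $p$ a hyperbolic periodic point. If the Lyapunov exponents of the periodic orbits homoclinically related to $p$ are bounded away from $0$, then $H(p)$ is hyperbolic.
\end{theo}

Without genericity, a tangency may destroy hyperbolicity and leave no trace on the exponents. This happens in the horseshoe of Rios \cite{R}, as shown by Cao, Luzzatto and Rios \cite{CLR}. That class has no dominated splitting. It is then natural to ask whether the failure of domination is the only obstruction.

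\begin{ques}[{\cite[Question 2]{W}; see also \cite[Problem 2]{S}}]\label{question}
Can a homoclinic class $H(p)$ with a dominated splitting fail to be hyperbolic, when the exponents of the periodic orbits homoclinically related to $p$ stay away from $0$?
\end{ques}

The essential case is that of a splitting $E\oplus F$ with $\dim E$ equal to the index of $p$. Here the earlier results point towards hyperbolicity. Bonatti, Gan and Yang \cite{BGY}, building on \cite{M}, proved for every $C^1$ diffeomorphism that if $E$ is uniformly contracting, and $F$ is uniformly expanding at the period on the orbits related to $p$, then $H(p)$ is hyperbolic. X.~Wen \cite{Wen} reached the same conclusion when both bundles are uniform at the period and the class has the periodic shadowing property. On the other hand, as observed in \cite{W}, the known non-hyperbolic classes with domination, such as those of \cite{DHRS}, contain weak periodic orbits.

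We show that the answer to Question~\ref{question} is yes.

\begin{maintheo}
Every closed manifold of dimension at least $4$ carries a $C^\infty$ diffeomorphism with a homoclinic class $H(p)$ such that:
\begin{itemize}
\item $H(p)$ has a dominated splitting $E\oplus F$, with $\dim E$ equal to the index of $p$;
\item all periodic orbits in $H(p)$ are homoclinically related to $p$, and their Lyapunov exponents are bounded away from $0$;
\item $H(p)$ is not hyperbolic.
\end{itemize}
\end{maintheo}

The class contains a set $K^U$ on which part of $E$ is expanded, and a set $K^D$ on which part of $F$ is contracted. The proof of Theorem~\ref{wang} produces orbits that divide their time, in a chosen proportion, between $p$ and a set such as $K^U$. In our example the proportions are rigid. A homoclinic orbit can make a long visit to $K^U$ only immediately after a visit of the same length to $K^D$, and each of the two visits makes up for the defect of the other.

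To enforce this rule we use the two center coordinates as stacks. One is written forward in time and the other backward. Each checks the word written by the other, and an orbit that fails a check never returns to $p$. The same checks force the visits to follow an aperiodic sequence, so that $K^D$ and $K^U$ contain no periodic point.

Several ingredients come from elsewhere. Skew products over horseshoes as models of partial hyperbolicity go back to Gorodetski and Ilyashenko \cite{GI}. Stacks were encoded by affine maps of Cantor sets by Moore \cite{Mo}. A compensation between passages near singularities of different indices underlies the star flows of Bonatti and da Luz \cite{BdL}. A shift generated by Thue--Morse words and a separating symbol is used, for another purpose, in \cite{HJXZ}.

\subsection{Main theorem restated}

We prove the following more precise result. The \emph{index} of a hyperbolic set is its stable dimension.

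\begin{theoa}
Let $M$ be a closed manifold of dimension $d\geq4$, and let $2\leq i\leq d-2$. There are a Riemannian metric, a $C^\infty$ diffeomorphism $f$ and a hyperbolic fixed point $p$ of index $i$ with the following properties.
\begin{enumerate}
\item There is a dominated splitting $T_{H(p)}M=E^s\oplus E^c_1\oplus E^c_2\oplus E^u$, with dimensions $1$, $i-1$, $d-i-1$, $1$, such that $E^s$ is contracting and $E^u$ is expanding. Put $E=E^s\oplus E^c_1$ and $F=E^c_2\oplus E^u$.
\item Every periodic point $q\in H(p)$ is hyperbolic and homoclinically related to $p$. If $\tau$ is its period, then
\[
\prod_{k=0}^{\tau-1}\|Df|_{E(f^kq)}\|\leq10^{-\tau},\qquad
\prod_{k=0}^{\tau-1}\|Df^{-1}|_{F(f^kq)}\|\leq10^{-\tau}.
\]
\item No ergodic measure on $H(p)$ has a Lyapunov exponent in $(-\log10,\log10)$.
\item The restriction of $f$ to $H(p)$ is conjugate to a subshift. In particular it is expansive.
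\item $H(p)$ contains non-empty hyperbolic sets $K^U$ and $K^D$, of indices $1$ and $d-1$, without periodic points. The bundle $E$ is not contracting, $F$ is not expanding, and $H(p)$ is not hyperbolic.
\item The topological entropy of $f|_{H(p)}$ is at least $\log16$, whereas $f^N$ has at most $2N\cdot8^N$ fixed points in $H(p)$, for every $N\geq1$.
\end{enumerate}
\end{theoa}

The Main Theorem is contained in items 1, 2 and 5. In dimension $4$ all four bundles are lines. Item 2 controls products of norms, so the uniform contraction assumed in \cite{BGY} cannot be weakened to contraction at the period, and the shadowing assumed in \cite{Wen} cannot be dropped.

\begin{rem}
We state the limits of the result. The examples are not generic, so the conjectures on generic diffeomorphisms stated in \cite{W} are neither proved nor disproved here. We make no claim about the indices $1$ and $d-1$. Finally, the class is not locally maximal: by the shadowing lemma $K^U$ is accumulated by periodic orbits of index $1$, and by item 2 these lie outside $H(p)$. We do not know whether a locally maximal example exists.
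\end{rem}

\subsection{Some applications of the main theorem}

In this subsection $H(p)$ is the class given by Theorem A.

\subsubsection{The role of genericity}

For $C^1$-generic diffeomorphisms, a non-hyperbolic homoclinic class carries a non-hyperbolic ergodic measure \cite{CCGWY}, and it is not expansive \cite{YG}. It is conjectured that such a class contains periodic orbits of different indices \cite{B,BCDG}, and that the ergodic measures of a generic class are approximated by periodic orbits of the class \cite{B}. The last property is known for isolated generic classes, and it is used in \cite{DGWY} to describe their Lyapunov spectrum. Without genericity, all these statements fail on one and the same dominated class.

\begin{cor}\label{cor1}
The non-hyperbolic class $H(p)$ is expansive, all its ergodic measures are hyperbolic, and all its periodic orbits have the same index. No invariant measure on $K^U$ or on $K^D$ is a weak$^*$ limit of periodic measures supported in $H(p)$.
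\end{cor}

\subsubsection{Measures of maximal entropy}

For $C^\infty$ surface diffeomorphisms, the entropy of a homoclinic class is carried by measures homoclinically related to its periodic orbits \cite{BCS}. In dimension four, domination and a uniform gap around $0$ for all the exponents do not suffice for this.

\begin{cor}\label{cor2}
The map $f|_{H(p)}$ has measures of maximal entropy, and all of them are supported in $K^D$. None of them is a limit of periodic measures supported in $H(p)$.
\end{cor}

\subsection{Propositions for the proof of Theorem A}\label{model}

We first describe the symbolic model.

\paragraph{Stacks.} Put $\rho=1/100$. For a sequence of digits $c_j\in\{0,\dots,5\}$ write $[c_0c_1\cdots]=\sum_{j\geq0}c_j\rho^j$. These numbers form a Cantor set $C\subset[0,5.06]$, in which the digits are unique. For a digit $c$ let $\pi_c(y)=c+\rho y$. For a word put $\pi_{c_0\cdots c_r}=\pi_{c_0}\circ\cdots\circ\pi_{c_r}$. This map writes the word in front of the digits of a point of $C$. In the other direction,
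\begin{equation}\label{pop}
\pi_c^{-1}[c_0c_1\cdots]=[c_1c_2\cdots]\ \text{ if }c=c_0,\qquad
\big|\pi_c^{-1}[c_0c_1\cdots]\big|>94\ \text{ if }c\neq c_0.
\end{equation}

\paragraph{A substitution.} On the \emph{letters} $1,\dots,5$ define
\[
\theta(1)=12,\quad\theta(2)=34,\quad\theta(3)=24,\quad\theta(4)=45,\quad\theta(5)=54.
\]
The digit $0$ is not a letter. Let $u=u_0u_1u_2\cdots=1234244534454554\cdots$ be the fixed point of $\theta$ that starts with $1$. Thus $\theta(u_k)=u_{2k}u_{2k+1}$.

\paragraph{Computations.} We use eleven symbols: $P$, and $D_c$, $U_c$ for each letter $c$. The \emph{admissible pairs} of symbols are
\[
PP,\qquad PD_2,\qquad D_cD_{c'},\qquad D_1U_1,\qquad U_cU_{c'},\qquad U_2P,
\]
where $c,c'$ are arbitrary letters. To each symbol $\sigma$ we attach two affine maps $\alpha_\sigma,\beta_\sigma$. We denote by $\lambda_\sigma$ the slope of $\alpha_\sigma$ and by $\nu_\sigma$ the slope of $\beta_\sigma^{-1}$.
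\[
\begin{array}{c|cc|cc}
\sigma&\alpha_\sigma&\beta_\sigma&\lambda_\sigma&\nu_\sigma\\\hline
P&\pi_0&\pi_0&\rho&\rho^{-1}\\
D_c&\pi_{\theta(c)}&\pi_c^{-1}&\rho^2&\rho\\
U_c&\pi_c^{-1}&\pi_{\theta(c)}&\rho^{-1}&\rho^{-2}
\end{array}
\]

\begin{defi}
A \emph{computation} is a sequence $(\omega_k,l_k,y_k,z_k)_{k\in\mathbb Z}$ such that, for every $k$:
\begin{itemize}
\item $\omega_k\omega_{k+1}$ is an admissible pair of symbols;
\item the \emph{label} $l_k$ belongs to $\{1,\dots,16\}$ if $\omega_k$ is a $D$-symbol, and equals $1$ otherwise;
\item $y_k,z_k\in C$, \ $y_{k+1}=\alpha_{\omega_k}(y_k)$ \ and \ $z_k=\beta_{\omega_k}(z_{k+1})$.
\end{itemize}
With the product topology, the computations form a compact shift-invariant space $\Omega$. Let $\Omega_0$ be the set of computations with $\omega_k=P$ for all but finitely many $k$, and let $X$ be its closure.
\end{defi}

The labels impose no constraint. They serve only for the statements on entropy. The first proposition realizes $\Omega$ smoothly, with no additional homoclinic orbits.

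\begin{pro}\label{realization}
Let $M$, $d$, $i$ be as in Theorem A. There are a $C^\infty$ diffeomorphism $f$ of $M$, a chart with coordinates $(x,y,z,w)\in\mathbb R\times\mathbb R^{i-1}\times\mathbb R^{d-i-1}\times\mathbb R$, and a topological embedding $\iota$ of $\Omega$ in this chart, such that:
\begin{enumerate}
\item $\iota$ conjugates the shift to the restriction of $f$ to $\Gamma=\iota(\Omega)$;
\item near the image of a computation with $\omega_0=\sigma$, the map $f$ is affine, with linear part $\operatorname{diag}(\pm\rho^3,\lambda_\sigma\id,\nu_\sigma\id,\pm\rho^{-3})$;
\item if $p$ is the image of the constant computation $(P,1,0,0)$, then $W^s(p)\cap W^u(p)=\iota(\Omega_0)$.
\end{enumerate}
\end{pro}

The second proposition determines what can happen between two symbols $P$. For $n\in\{1,4,16,\dots\}$ define the \emph{block}
\[
B_n=D_{u_n}\cdots D_{u_1}D_{u_0}\,U_{u_0}U_{u_1}\cdots U_{u_n}.
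\]

\begin{pro}\label{blocks}
\begin{enumerate}
\item In a computation, every finite maximal word of symbols different from $P$ is a block.
\item The word $PB_nP$ is admissible. If the maps $\alpha_\sigma$ are applied to a point of $C$ along $B_n$ from left to right, all the images lie in $C$, and the composed map is $\pi_{u_{n+1}\cdots u_{2n+1}}$. The same holds for the maps $\beta_\sigma$, applied from right to left.
\end{enumerate}
\end{pro}

The third proposition describes the closure $X$.

\begin{pro}\label{limits}
\begin{enumerate}
\item For an element of $X$, the sequence $(\omega_k)$ determines $(y_k)$ and $(z_k)$.
\item Every periodic element of $X$ contains the symbol $P$.
\item $X$ has an element with only $U$-symbols and an element with only $D$-symbols. Changing the labels of the $D$-symbols in an element of $X$ gives an element of $X$.
\end{enumerate}
\end{pro}

\subsection{Organization of the paper}

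Section~\ref{prelim} contains the standard facts that we need and the properties of $u$. Theorem A is deduced from the three propositions in Section~\ref{proofA}. These are proved in Sections~\ref{proof1}, \ref{proof2} and~\ref{proof3}, and the corollaries in Section~\ref{apps}.

\section{Preliminary}\label{prelim}

\subsection{Homoclinic classes and dominated splitting}

Two hyperbolic periodic orbits are \emph{homoclinically related} if the unstable manifold of each has a transverse intersection with the stable manifold of the other. The \emph{homoclinic class} $H(p)$ is the closure of the periodic points related to $p$. Equivalently, it is the closure of the transverse intersections of $W^s(\orb(p))$ and $W^u(\orb(p))$. It is a transitive set.

An invariant splitting $E\oplus F$ over a compact invariant set is \emph{dominated} if, for some $m\geq1$, we have $\|Df^m|_{E(q)}\|\cdot\|Df^{-m}|_{F(f^mq)}\|\leq1/2$ at every point $q$ of the set. A splitting into several bundles is dominated if each way of cutting it in two is.

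\subsection{The horseshoe}\label{horseshoe}

We use Smale's horseshoe with $86$ strips; see for instance \cite{PT}. Let $Q=[0,1]^2$, with coordinates $(x,w)$. Let $\Delta$ be the disc obtained by attaching a cap to the top and to the bottom of $Q$. There are a $C^\infty$ diffeomorphism $h$ of $\mathbb R^2$ and $86$ disjoint horizontal strips $R_s\subset Q$ such that:
\begin{itemize}
\item $h$ is joined to the identity by a smooth compactly supported isotopy $(h_t)$;
\item $h$ maps each $R_s$ affinely onto a vertical strip of $Q$, with linear part $\operatorname{diag}(\pm\rho^3,\pm\rho^{-3})$;
\item $h(\Delta)\subset\Delta$ and $h\big(\Delta\setminus\bigcup_sR_s\big)\subset\Delta\setminus Q$;
\item the set $\Lambda=\bigcap_kh^k\big(\bigcup_sR_s\big)$ lies in the interior of $\bigcup_sR_s$, and the itinerary map conjugates $h|_\Lambda$ to the full shift.
\end{itemize}
By the third property, an orbit in $\Delta$ that leaves the strips stays in $\Delta\setminus Q$ from then on. Hence every orbit that converges to a fixed point of $\Lambda$ in both time directions lies in $\Lambda$.

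\subsection{The sequence $u$}

The Thue--Morse sequence is defined by $t_0=0$, $t_{2k}=t_k$ and $t_{2k+1}=1-t_k$. Thus $t_k$ is the parity of the sum of the binary digits of $k$. By a theorem of Thue, it contains no word of the form $vvv$ with $v$ non-empty; see \cite[Section 1.6]{AS}.

\begin{lem}\label{u}
\begin{enumerate}
\item $u_n=2$ if and only if $n\in\{1,4,16,\dots\}$.
\item $u$ contains no word $vvv$ with $v$ non-empty.
\item There are letters $v_1,v_2,\dots$ such that $u_{n+k}=v_k$ whenever $n$ is a power of $4$ and $1\leq k<n$.
\end{enumerate}
\end{lem}

\begin{proof}
In the words $\theta(c)$, the letters $1,2,3$ occur only in $\theta(1)=12$ and in the first place of $\theta(2)=34$ and $\theta(3)=24$. So $u_n=1$ only for $n=0$. Also, $u_n=3$ exactly when $n=2k$ with $u_k=2$, and $u_n=2$ exactly when $n=1$, or $n=2k$ with $u_k=3$. By induction, $2$ occurs exactly at the places $4^j$ and $3$ exactly at the places $2\cdot4^j$. This gives item 1.

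Send the letters $1,4$ to $0$ and the letters $2,3,5$ to $1$. If $c$ is sent to $t$, then $\theta(c)$ is sent to the word $t,1-t$. Hence $u_k$ is sent to $t_k$, and item 2 follows from Thue's theorem.

If $n=4^j$ and $1\leq k<n$, then $n+k$ is not a power of $2$. So $u_{n+k}\in\{4,5\}$, and this letter is determined by $t_{n+k}=1-t_k$. This gives item 3.
\end{proof}

\section{Uniform periodic orbits without hyperbolicity: proof of Theorem A}\label{proofA}

Let $f$ and $p$ be given by Proposition~\ref{realization}. We identify $\Omega$ with $\Gamma$, and choose a metric that is Euclidean in the chart near $\Gamma$.

\subsection{The splitting and the class}

Let $E^s,E^c_1,E^c_2,E^u$ be the directions of $x,y,z,w$. They are invariant along $\Gamma$. For each symbol $\sigma$, the three ratios
\[
\rho^3/\lambda_\sigma,\qquad\lambda_\sigma/\nu_\sigma,\qquad\nu_\sigma/\rho^{-3}
\]
are at most $\rho$. So the splitting is dominated over $\Gamma$, and at a point with $\omega_0=\sigma$ we have
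\begin{equation}\label{norms}
\|Df|_E\|=\lambda_\sigma,\qquad\|(Df|_F)^{-1}\|=\nu_\sigma^{-1}.
\end{equation}
Since $\lambda_P<1<\nu_P$, the point $p$ is hyperbolic of index $i$.

\begin{lem}\label{transverse}
Let $q,q'\in\Gamma$ be periodic points along which $E$ is contracted and $F$ is expanded at the period. Then $W^u(\orb(q))$ and $W^s(\orb(q'))$ are transverse at each of their common points that lies in $\Gamma$.
\end{lem}

\begin{proof}
The return map near $q'$ is affine and diagonal. Hence the local stable manifold of $q'$ is an open piece of the plane $q'+E$. As $E$ is invariant along $\Gamma$, the manifold $W^s(\orb(q'))$ is tangent to $E$ at each of its points in $\Gamma$. In the same way, $W^u(\orb(q))$ is tangent to $F$ at each of its points in $\Gamma$.
\end{proof}

By Proposition~\ref{realization} and this lemma, all the homoclinic points of $p$ are transverse, and
\[
H(p)=X.
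\]
This proves item 1. By item 1 of Proposition~\ref{limits}, the continuous map that forgets $(y_k)$ and $(z_k)$ is injective on the compact set $X$. It is therefore a conjugacy to a subshift, which proves item 4.

\subsection{The periodic orbits}

The block $B_n$ has length $2(n+1)$. Along it, the product of the $\lambda_\sigma$ is $\rho^{n+1}$ and the product of the $\nu_\sigma$ is $\rho^{-(n+1)}$. Recall that $\rho^{1/2}=1/10$. By item 1 of Proposition~\ref{blocks}, in every computation,
\begin{equation}\label{balance}
\prod_{k=a}^{b-1}\lambda_{\omega_k}\leq10^{-(b-a)}\quad\text{and}\quad
\prod_{k=a}^{b-1}\nu_{\omega_k}\geq10^{\,b-a}\qquad\text{if }a<b\text{ and }\omega_a=\omega_b=P.
\end{equation}

Let $q=(\omega_k,l_k,y_k,z_k)\in X$ be periodic. By item 2 of Proposition~\ref{limits}, we may replace $q$ by an iterate and assume $\omega_0=P$. The inequalities of item 2 follow from \eqref{norms} and \eqref{balance}. In particular $q$ is hyperbolic, with stable space $E$ and unstable space $F$.

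We now connect $p$ to $q$. Define a sequence $q'$ as follows.
\begin{itemize}
\item For $k\geq0$, keep $\omega_k$, $l_k$ and $z_k$.
\item For $k<0$, put $\omega'_k=P$, $l'_k=1$ and $z'_k=\rho^{|k|}z_0$.
\item Put $y'_k=0$ for $k\leq0$, and $y'_{k+1}=\alpha_{\omega_k}(y'_k)$ for $k\geq0$.
\end{itemize}
The word $\omega_0\omega_1\cdots$ consists of symbols $P$ and blocks. By item 2 of Proposition~\ref{blocks}, all the $y'_k$ lie in $C$, so $q'$ is a computation. Its backward orbit converges to $p$. For $k\geq0$ we have
\[
y'_k-y_k=-y_0\prod_{j=0}^{k-1}\lambda_{\omega_j},
\]
which tends to $0$ by \eqref{balance} and periodicity. Hence $q'\in W^u(p)\cap W^s(q)$.

For the other connection, keep $\omega_k$, $l_k$ and $y_k$ for $k\leq0$. For $k\geq1$ put $\omega''_k=P$, $l''_k=1$, $y''_k=\rho^ky_0$ and $z''_k=0$. For $k\leq0$ define $z''_k=\beta_{\omega_k}(z''_{k+1})$. The same argument gives a point of $\Gamma$ in $W^u(q)\cap W^s(p)$.

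Both intersections are transverse by Lemma~\ref{transverse}. This proves item 2.

\subsection{The hidden sets and the ergodic measures}

Let $K^U$ be the set of elements of $X$ that have only $U$-symbols, and define $K^D$ similarly. These sets are compact and invariant. By Proposition~\ref{limits}, they are non-empty and contain no periodic point. The rates along the four bundles are constant on each of them:
\[
(10^{-6},10^{2},10^{4},10^{6})\ \text{ on }K^U,\qquad
(10^{-6},10^{-4},10^{-2},10^{6})\ \text{ on }K^D.
\]
So they are hyperbolic, of indices $1$ and $d-1$. The bundle $E$ is not contracting on $K^U$, and $F$ is not expanding on $K^D$. A transitive hyperbolic set has constant index, so $H(p)$ is not hyperbolic. This proves item 5.

\begin{lem}\label{trichotomy}
An ergodic measure $\mu$ on $X$ either gives positive measure to $\{\omega_0=P\}$, or is supported in $K^U$, or is supported in $K^D$.
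\end{lem}

\begin{proof}
Otherwise almost every sequence avoids $P$. In such a sequence a $U$-symbol is always followed by a $U$-symbol. So the set where $\omega_0$ is a $U$-symbol is invariant modulo $\mu$, and its measure is $0$ or $1$. Then $\mu$ is supported in $K^D$ or in $K^U$.
\end{proof}

The exponents of an ergodic measure $\mu$ are $\pm6\log10$, $\int\log\lambda_{\omega_0}\,d\mu$ and $\int\log\nu_{\omega_0}\,d\mu$. In the first case of the lemma, almost every sequence contains $P$ at infinitely many positive times. Birkhoff's theorem and \eqref{balance} then give
\[
\int\log\lambda_{\omega_0}\,d\mu\leq-\log10,\qquad\int\log\nu_{\omega_0}\,d\mu\geq\log10.
\]
In the other two cases the exponents are the logarithms of the rates listed above. This proves item 3.

\subsection{Entropy and growth of periodic orbits}

By item 3 of Proposition~\ref{limits}, at least $16^N$ labelled words of length $N$ occur in $K^D$. So the entropy of $X$ is at least $\log16$.

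Let $a_N$ be the number of labelled words of length $N$ that are concatenations of symbols $P$ and blocks. Give the weight $8^{-L}$ to a word of length $L$. The block $B_n$ has $16^{n+1}$ labellings. So the total weight of $P$ and of all the labelled blocks is at most
\[
\frac18+\sum_{n\geq1}16^{n+1}\,8^{-2(n+1)}=\frac18+\frac1{12}<\frac12.
\]
Weights multiply under concatenation. Therefore
\begin{equation}\label{count}
a_N\leq8^N\sum_{r\geq0}2^{-r}=2\cdot8^N.
\end{equation}
A fixed point of $f^N$ in $X$ is determined by its labelled symbols. One of its first $N$ iterates has $\omega_0=\omega_N=P$, and so gives a word counted by $a_N$. Hence there are at most $Na_N$ such points. This proves item 6 and completes the proof of Theorem A.\qed

\section{A smooth realization of the stacks: proof of Proposition 1}\label{proof1}

\subsection{The maps of the line}

Put $J=[-1,6]$ and $Z=\{t\in\mathbb R:|t|\geq10\}$. The set $C$ lies in the interior of $J$.

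Call a map \emph{tame} if it is an increasing $C^\infty$ diffeomorphism of $\mathbb R$ that is the identity outside $(-1000,1000)$ and sends $Z$ into $Z$. Each map $\alpha_\sigma$ or $\beta_\sigma$ agrees on $J$ with a tame map $\bar\alpha_\sigma$ or $\bar\beta_\sigma$:
\begin{itemize}
\item The maps $\pi_0$ and $\pi_{\theta(c)}$ send $J$ into $J$. We extend them so that they are the identity on $Z$.
\item For a letter $c$, we have $\pi_c^{-1}(-1)\in[-600,-200]$ and $\pi_c^{-1}(6)\in[100,500]$. So any increasing extension of $\pi_c^{-1}|_J$ sends $Z$ into $Z$.
\end{itemize}
We also fix a tame map $\gamma$ that is the identity on $(-\infty,-10]$ and satisfies $\gamma(t)=t+20$ on $J$. Then $\gamma(C)\subset Z$.

For two symbols $\sigma,\sigma'$, put $A_{\sigma\sigma'}=\bar\alpha_\sigma$ if the pair $\sigma\sigma'$ is admissible, and $A_{\sigma\sigma'}=\gamma$ otherwise. By \eqref{pop}, we have the following alternatives for every $t\in C$:
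\begin{itemize}
\item[(a)] either $\sigma\sigma'$ is admissible and $A_{\sigma\sigma'}(t)=\alpha_\sigma(t)\in C$, or $A_{\sigma\sigma'}(t)\in Z$;
\item[(b)] either $\bar\beta_\sigma(t)=\beta_\sigma(t)\in C$, or $\bar\beta_\sigma(t)\in Z$.
\end{itemize}

\subsection{The diffeomorphism}

There are $1+5\cdot16+5=86$ labelled symbols $s=(\sigma,l)$. We use them to index the strips of the horseshoe of Section~\ref{horseshoe}.

The compact sets $R_s\cap h^{-1}(R_{s'})$ are pairwise disjoint. Choose smooth functions $\varphi_{ss'}:\mathbb R^2\to[0,1]$, with pairwise disjoint compact supports, such that $\varphi_{ss'}=1$ near $R_s\cap h^{-1}(R_{s'})$. For $\xi=(x,w)\in\mathbb R^2$, define
\[
A_\xi=\id+\sum_{s,s'}\varphi_{ss'}(\xi)\,(A_{\sigma\sigma'}-\id),\qquad
G_\xi=\id+\sum_{s,s'}\varphi_{ss'}(\xi)\,(\bar\beta_\sigma^{-1}-\id),
\]
where $\sigma,\sigma'$ are the symbols of $s,s'$. These are convex combinations of increasing diffeomorphisms that are the identity outside $(-1000,1000)$. So they are themselves diffeomorphisms of this kind.

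Let $A_\xi$ act on each coordinate of $y\in\mathbb R^{i-1}$, and $G_\xi$ on each coordinate of $z\in\mathbb R^{d-i-1}$. For $t\in[0,1]$ put
\[
\Phi_t(\xi,y,z)=\big(h_t(\xi),\ (1-t)y+tA_\xi(y),\ (1-t)z+tG_\xi(z)\big).
\]
This is a smooth isotopy of $\mathbb R^d$ with $\Phi_0=\id$. Take a closed disc $\Delta'$ whose interior contains $\Delta$ and the supports of all the $h_t$. Every $\Phi_t$ preserves the compact set
\[
W=\Delta'\times[-1000,1000]^{d-2}.
\]
Multiply the time-dependent vector field of the isotopy by a compactly supported smooth function equal to $1$ near $W$. The time-one map of the new field has compact support, and it agrees with $\Phi_1$ on $W$. We carry it to a chart of $M$ and extend it by the identity. This defines $f$, and $f(W)=W$.

Given a computation, let $\xi\in\Lambda$ be the point with itinerary $(\omega_k,l_k)_{k\in\mathbb Z}$. Define its image under $\iota$ to be
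\[
\big(\xi,\ (y_0,\dots,y_0),\ (z_0,\dots,z_0)\big).
\]
The map $\iota$ is continuous. It is injective because the maps $\alpha_\sigma$ and $\beta_\sigma$ are invertible. Near $\xi$ we have $A_{\xi'}=\bar\alpha_{\omega_0}$ and $G_{\xi'}=\bar\beta_{\omega_0}^{-1}$ for all $\xi'$. As $y_0$ and $z_1$ lie in the interior of $J$, these maps equal $\alpha_{\omega_0}$ near $y_0$ and $\beta_{\omega_0}^{-1}$ near $z_0$. This proves items 1 and 2 of the proposition.

\subsection{The homoclinic points}

Consider a computation in $\Omega_0$. For large positive $k$ we have $y_{k+1}=\rho y_k$, so $y_k\to0$. Also $z_{k+1}=\rho^{-1}z_k$, which forces $z_k=0$ because $C$ is bounded. For large negative $k$ the roles of $y$ and $z$ are exchanged. Hence $\iota(\Omega_0)\subset W^s(p)\cap W^u(p)$.

Conversely, let $q\in W^s(p)\cap W^u(p)$. The set $W$ is an invariant neighborhood of $p$, so it contains the orbit of $q$. The projection of this orbit to the $\xi$-plane is an orbit of $h$ homoclinic to a fixed point of $\Lambda$. By Section~\ref{horseshoe} it lies in $\Lambda$. Let $(\omega_k,l_k)$ be its itinerary. Then $\omega_k=P$ for large $|k|$.

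Let $y_k$ be one of the $y$-coordinates of $f^k(q)$. It satisfies
\[
y_{k+1}=A_{\omega_k\omega_{k+1}}(y_k),\qquad y_k\to0\ \text{ as }k\to\pm\infty.
\]
For large negative $k$ the recursion reads $y_{k+1}=\rho y_k$, so $y_k=0\in C$ for those $k$. No $y_k$ lies in $Z$, since all the maps $A_{\sigma\sigma'}$ send $Z$ into itself and $y_k\to0$ as $k\to+\infty$. By (a) and induction on $k$, every pair $\omega_k\omega_{k+1}$ is admissible, and $y_{k+1}=\alpha_{\omega_k}(y_k)\in C$ for every $k$. This recursion, with its initial value $0$, is the same for all the $y$-coordinates. So they coincide.

Let $z_k$ be one of the $z$-coordinates of $f^k(q)$. It satisfies $z_k=\bar\beta_{\omega_k}(z_{k+1})$, and in the same way it vanishes for large positive $k$. It never lies in $Z$, since all the maps $\bar\beta_\sigma$ send $Z$ into itself and $z_k\to0$ as $k\to-\infty$. By (b) and decreasing induction, $z_k=\beta_{\omega_k}(z_{k+1})\in C$ for every $k$. Again, all the $z$-coordinates coincide.

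Thus $q\in\iota(\Omega_0)$, and the proof of Proposition~\ref{realization} is complete.\qed

\section{Each stack checks the other: proof of Proposition 2}\label{proof2}

Consider, in a computation, a finite maximal word of symbols different from $P$. It is preceded and followed by $P$. By the list of admissible pairs, it has the form
\[
D_{d_n}\cdots D_{d_0}\,U_{e_0}\cdots U_{e_m},\qquad d_0=e_0=1,\quad d_n=e_m=2.
\]

\paragraph{The forward check.} The map $\alpha_P=\pi_0$ is applied just before this word. So the first digit of $y$ is $0$ when the word begins. After the $D$-symbols,
\[
y=[\theta(d_0)\theta(d_1)\cdots\theta(d_n)\,0\cdots].
\]
Next the maps $\pi_{e_0}^{-1},\dots,\pi_{e_m}^{-1}$ are applied, and all the images lie in $C$. By \eqref{pop}, the first $m+1$ digits of $y$ are $e_0,\dots,e_m$. None of these is $0$. Therefore
\begin{equation}\label{forward}
e_0\cdots e_m\ \text{ is a prefix of }\ \theta(d_0)\cdots\theta(d_n).
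\end{equation}

\paragraph{The backward check.} Now follow $z$ backward in time, starting from the symbol $P$ that comes after the word. This symbol writes the digit $0$, and the $U$-symbols then produce
\[
z=[\theta(e_0)\theta(e_1)\cdots\theta(e_m)\,0\cdots].
\]
Next $\pi_{d_0}^{-1},\dots,\pi_{d_n}^{-1}$ are applied. As before,
\begin{equation}\label{backward}
d_0\cdots d_n\ \text{ is a prefix of }\ \theta(e_0)\cdots\theta(e_m).
\end{equation}

\paragraph{The solutions.} We claim that $d_k=u_k$ for $k\leq n$ and $e_k=u_k$ for $k\leq m$. This holds for $k=0$. Let $k\geq1$, and assume the claim for all smaller indices. Write $k=2j+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $j<k$.

If $k\leq m$, then \eqref{forward} shows that $j\leq n$ and that $e_k$ is the letter in place $\varepsilon$ of
\[
\theta(d_j)=\theta(u_j)=u_{2j}u_{2j+1}.
\]
Hence $e_k=u_k$. If $k\leq n$, then \eqref{backward} gives $d_k=u_k$ in the same way. This proves the claim.

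In particular $u_n=u_m=2$. By Lemma~\ref{u}, both $n$ and $m$ belong to $\{1,4,16,\dots\}$. Comparing lengths in \eqref{forward} and \eqref{backward} gives
\[
m\leq2n+1<4n,\qquad n\leq2m+1<4m.
\]
So $m=n$, and the word is $B_n$. This proves item 1.

The word $PB_nP$ is admissible because $u_0=1$ and $u_n=2$. Under the maps $\alpha_\sigma$, the $D$-symbols of $B_n$ write
\[
\theta(u_0)\cdots\theta(u_n)=u_0\cdots u_{2n+1}
\]
in front of the digits of any point of $C$. The $U$-symbols then erase $u_0,\dots,u_n$, one at a time. So all the images lie in $C$, and the composed map is $\pi_{u_{n+1}\cdots u_{2n+1}}$. For the maps $\beta_\sigma$, applied from right to left, the $U$-symbols write the same word and the $D$-symbols erase the same prefix. This proves item 2.\qed

\section{Limits of homoclinic orbits: proof of Proposition 3}\label{proof3}

The proof uses \eqref{balance}, which depends only on Proposition~\ref{blocks}.

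\subsection{Uniqueness of the stacks}

Take two elements of $X$ with the same symbols $(\omega_k)$. The difference $\delta_k$ of their $y$-coordinates satisfies $|\delta_k|<6$ and $\delta_{k+1}=\lambda_{\omega_k}\delta_k$. So it suffices to show that one $\delta_k$ vanishes. A $U$-symbol can only be followed by a $U$-symbol or by $P$. Hence one of the following four cases occurs.

\emph{Case 1: $P$ occurs at arbitrarily negative times.} Fix $b$ with $\omega_b=P$. By \eqref{balance}, $|\delta_b|\leq6\cdot10^{-(b-a)}$ for arbitrarily negative $a$. So $\delta_b=0$.

\emph{Case 2: $\omega_k$ is a $D$-symbol for all large negative $k$.} Then $\delta_{k+1}=\rho^2\delta_k$ for those $k$, and boundedness gives $\delta_k=0$.

\emph{Case 3: all the symbols are $U$-symbols.} Then $\delta_k=\rho^{-k}\delta_0$ for every $k$, and boundedness gives $\delta_0=0$.

\emph{Case 4: $\omega_r=P$ for some $r$, and $\omega_k$ is a $U$-symbol for all $k<r$.} Write either of the two elements as a limit of computations in $\Omega_0$. By Proposition~\ref{blocks}, the approximating computations eventually contain a block $B_n$ that ends at time $r-1$, and $n\to\infty$ along the approximation. Their coordinate $y_r$ begins with the digits $u_{n+1}\cdots u_{2n+1}$. By item 3 of Lemma~\ref{u}, it converges to $[v_1v_2\cdots]$. So both elements have $y_r=[v_1v_2\cdots]$, and $\delta_r=0$.

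Thus $(\omega_k)$ determines $(y_k)$. To treat $(z_k)$, let $\bar\sigma$ be the symbol obtained from $\sigma$ by exchanging $D_c$ with $U_c$ and fixing $P$. We have $\beta_\sigma=\alpha_{\bar\sigma}$, and $\sigma\sigma'$ is admissible if and only if $\bar\sigma'\bar\sigma$ is. Therefore the map
\[
(\omega_k,l_k,y_k,z_k)_k\longmapsto(\bar\omega_{-k-1},1,z_{-k},y_{-k})_k
\]
sends $\Omega$ continuously into itself. It sends $\Omega_0$ into $\Omega_0$, and hence $X$ into $X$. The statement for $(z_k)$ now follows from the one for $(y_k)$. This proves item 1.

\subsection{The sequences without $P$}

Suppose that a periodic element of $X$ does not contain $P$. A $U$-symbol is never followed by a $D$-symbol, so its symbols are all of type $D$ or all of type $U$. Each of its finite words occurs in an element of $\Omega_0$, and hence in one half of a block. Three consecutive periods, read backward in the case of $D$-symbols, then give a word $vvv$ in $u$. This contradicts Lemma~\ref{u} and proves item 2.

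For each $n\in\{1,4,16,\dots\}$, consider the sequence $\cdots PPB_nPP\cdots$ with all labels equal to $1$. Start $y$ from $0$ before the block, and start $z$ from $0$ after it. By item 2 of Proposition~\ref{blocks}, this defines an element of $\Omega_0$. Shift it so that time $0$ falls in the middle of the $U$-symbols, and let $n\to\infty$. Every limit point is an element of $X$ with only $U$-symbols. Shifting to the middle of the $D$-symbols gives an element with only $D$-symbols.

Finally, the labels of the $D$-symbols in an element of $\Omega_0$ can be changed freely. Given an element of $X$ and new labels for its $D$-symbols, make the same changes in a sequence of approximating elements of $\Omega_0$. The limit is the relabelled element, which therefore belongs to $X$. This proves item 3.\qed

\section{Proofs of the applications}\label{apps}

\subsection{The role of genericity}

\begin{proof}[Proof of Corollary~\ref{cor1}]
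The first sentence is contained in items 2--5 of Theorem A. For the second, consider the continuous functions $\log\lambda_{\omega_0}$ and $-\log\nu_{\omega_0}$ on $H(p)$. By \eqref{norms} and item 2 of Theorem A, both have integral at most $-\log10$ for every periodic measure in $H(p)$. The same bounds then hold for every weak$^*$ limit of such measures. But the first function equals $2\log10$ on $K^U$, and the second equals $2\log10$ on $K^D$.
\end{proof}

\subsection{Measures of maximal entropy}

\begin{proof}[Proof of Corollary~\ref{cor2}]
A subshift has a measure of maximal entropy, and almost all the ergodic components of such a measure are also of maximal entropy. By item 6 of Theorem A and Lemma~\ref{trichotomy}, it suffices to show that an ergodic measure $\mu$ has entropy smaller than $\log16$ if it is supported in $K^U$ or gives positive measure to $Y=\{\omega_0=P\}$.

In the first case only five labelled symbols occur, so $h_\mu(f)\leq\log5$.

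In the second case, by the ergodic theorem, $\mu(Y\cap f^{-N}Y)\geq\mu(Y)^2/2$ for infinitely many $N$. By Proposition~\ref{blocks} and \eqref{count}, the set $Y\cap f^{-N}Y$ is covered by at most $2\cdot8^N$ cylinders of length $N$. The Shannon--McMillan--Breiman theorem then gives $h_\mu(f)\leq\log8$.

Hence every measure of maximal entropy is supported in $K^D$. The last assertion follows from Corollary~\ref{cor1}.
\end{proof}

\end{document}
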